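\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\title{Lattice paths between two lines of irrational slope:\\
transcendence of the ruin probability}
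\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a North--East lattice path leaves a strip through a given side. This is the gambler's ruin problem with unequal stakes. For a rational slope and a coin of rational bias, the answer is a rational number. We prove that for every irrational slope, every starting point, and every strip wide enough to contain an infinite path, it is transcendental for all rational biases, with at most finitely many exceptions. There is no exception when the width is a multiple of the sum of the stakes, or when the slope has unbounded partial quotients.

This settles, outside the exceptional biases, the two-barrier version of a question of Banderier and Wallner on the constants attached to an irrational slope. The narrowest strip gives the classical Hecke--Mahler series. Wider strips give series built from non-commuting matrices, for which we develop a version of Mahler's method. As an application, we obtain the transcendence of the error probabilities of some of Wald's sequential tests.
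\end{abstract}

\section{Introduction}

The gambler's ruin is one of the oldest problems on lattice paths. A player wins a fixed amount or loses another fixed amount at each toss of a coin, and one asks for the chance of reaching a goal before going broke. When the two stakes are commensurable, the fortune takes finitely many values and the answer comes from a finite linear system~\cite[Ch.~XIV]{Feller}. When the goal is sent to infinity, one gets paths below a line of rational slope. The kernel method then yields algebraic generating functions~\cite{BaFl02,BW19}. For instance, Banderier and Wallner~\cite{BW15} showed that a constant found by Knuth for the slope $2/5$ is the root of a quintic.

For incommensurable stakes there is no finite system, and the kernel is no longer a polynomial. One expects the constants to become transcendental. Our aim is to prove this for paths between two barriers. We choose the unit so that the stakes add up to~$1$.

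\begin{definition}
Let $0<\theta<1$, $L>0$ and $0\le y<L$. The \emph{altitude} of the point $(i,j)\in\Z^2$ is $y+\theta i-(1-\theta)j$. Consider paths starting at the origin, with East steps $(1,0)$ and North steps $(0,1)$. Such a path is \emph{alive} if all its altitudes are in $[0,L)$. It is \emph{winning} if its last altitude is at least $L$ and all the others are in $[0,L)$.
\end{definition}

Thus an alive path stays between two lines of slope $\theta/(1-\theta)$. The gambler starts with $y$, wins $\theta$ at an East step, and loses $1-\theta$ at a North step.

\begin{definition}
Let $p,q>0$ with $p+q\le1$. The \emph{weight} of a path with $i$ East steps and $j$ North steps is $p^iq^j$. We write $h(y)$ for the total weight of the winning paths.
\end{definition}

So $h(y)$ is the value at $(p,q)$ of the generating function of winning paths. It is also the probability of winning, if at each toss the game is declared lost with probability $1-p-q$. For $p+q=1$, the ruin probability is $1-h(y)$. For $p=q=1/2$, the number of $n$-step paths with a winning prefix is asymptotic to $h(y)2^n$.

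\smallskip
In Section~\ref{sec:transfer}, we express $h(y)$ through products of matrices along an irrational rotation. In Section~\ref{sec:problem}, we state the problem and our main theorem, and we compare it with earlier work. In Section~\ref{sec:unbounded}, we treat slopes with unbounded partial quotients. The other slopes, which include the quadratic ones, are much harder. In Section~\ref{sec:func} we derive functional equations for them, and in Section~\ref{sec:trans} we deduce a general transcendence criterion. In Section~\ref{sec:wald}, we apply it to the strip and give examples. Section~\ref{sec:conclusion} lists what remains open.

\section{Transfer matrices for lattice paths in a strip}
\label{sec:transfer}

From now on $\theta$ is irrational. The letters $c$ and $C$ denote positive constants, which may change from line to line.

After $n$ steps, of which $m_n$ go North, the altitude is $S_n=y+n\theta-m_n$. Its fractional part $\{y+n\theta\}$ does not depend on the path. If $L<1$, this fractional part exceeds $L$ for some $n$, and $h(y)$ is a polynomial in $p,q$. \emph{We therefore assume $L\ge1$.} We shall often use two remarks.

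First, $\lceil L/\theta\rceil$ consecutive East steps end the game. Hence, uniformly in $y$,
\begin{equation}\label{eq:decay}
\text{the alive paths with $n$ steps have total weight at most }Ce^{-cn}.
\end{equation}
Secondly, call \emph{low path} the path which goes East when its altitude is less than $1-\theta$, and North otherwise. It stays alive forever. After at most $\lceil L/(1-\theta)\rceil$ steps, its altitude is $\{y+n\theta\}$.

Put $d=\lfloor L\rfloor$ and $J=[L-d,1)$. For $t\in[0,1)$, the altitudes in $[0,L)$ with fractional part $t$ are the numbers $t+i$, where $0\le i<d$ if $t\in J$, and $0\le i\le d$ otherwise. Let $\epsilon=\lfloor t+\theta\rfloor$. A step leads from $t+i$ to $\{t+\theta\}+j$, with $j=i+\epsilon$ for East and $j=i+\epsilon-1$ for North. Let $B(t)$ be the rectangular $0/1$ matrix of the steps which stay in $[0,L)$. Functions of $t$ are extended with period $1$.

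For $t\in J$, let $\tau(t)$ be the first return time to $J$ under the rotation $t\mapsto\{t+\theta\}$. It is bounded. The product
\[
\widehat B(t)=B(t)B(t+\theta)\cdots B\bigl(t+(\tau(t)-1)\theta\bigr)
\]
is a $d\times d$ integer matrix, and it takes finitely many values. Two of our paths cannot cross without meeting. So, by the Lindstr\"om--Gessel--Viennot lemma~\cite{GV}, $\det\widehat B(t)$ counts $d$-tuples of disjoint paths. It is positive, since the paths keeping a constant index $i=0,\dots,d-1$ form such a tuple.

\begin{definition}
The integer $D=D(\theta,L)$ is the least common multiple of the numbers $\det\widehat B(t)$, $t\in J$.
\end{definition}

If $L$ is an integer, then $\widehat B(t)=B(t)$ is triangular with unit diagonal, and so $D=1$.

By a \emph{step function} on $\R/\Z$ we mean a function which is constant on each of finitely many arcs $[a,b)$ covering the circle. Given a matrix-valued step function $A$ and a column-valued step function $v$, we write
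\begin{equation}\label{eq:F}
A_n(t)=A(t)A(t+\theta)\cdots A\bigl(t+(n-1)\theta\bigr),\qquad
F(t)=\sum_{n\ge0}A_n(t)\,v(t+n\theta).
\end{equation}

\begin{proposition}[The strip as a matrix series]\label{prop:transfer}
Let $p,q$ be algebraic and $K=\Q(p,q)$. There are step functions $A:\R/\Z\to\GL_d(K)$ and $v:\R/\Z\to K^d$ with the following properties.
\begin{itemize}
\item[(i)] If $t$ and $\{t+n\theta\}$ are in $J$, the entry $(i,j)$ of $A_n(t)$ is the weight of the alive $n$-step paths from altitude $t+i$ to altitude $\{t+n\theta\}+j$.
\item[(ii)] One has $\|A_n(t)\|\le Ce^{-cn}$ for all $t$, and $F(t)=(h(t+i))_{0\le i<d}$ for $t\in J$.
\item[(iii)] If $w$ is a prime of $K$ not dividing $D$, and $\lambda=|p|_w^{1-\theta}|q|_w^{\theta}$, then $\|A_n(t)^{\pm1}\|_w\le C\lambda^{\pm n}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\chi(t)=p^{1-\epsilon}q^{\epsilon}$. A step from index $i$ to index $j$ has weight $\chi(t)(q/p)^{i-j}$, whether it goes East or North. Let $\Delta$ be the diagonal matrix with entries $(q/p)^i$, $0\le i<d$.

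For $t\in J$, put $A(t)=\chi(t)\Delta\widehat B(t)\Delta^{-1}$, and let $v(t)_i$ be the weight of the winning paths from $t+i$ with at most $\tau(t)$ steps. For $t\notin J$, put $A(t)=\chi(t)\,\mathrm{Id}$ and $v(t)=0$. Then (i) holds by construction.

Any $A_n(t)$ differs from a product as in (i) by boundedly many factors at both ends, so \eqref{eq:decay} gives the bound in (ii). The formula for $F$ follows by cutting a winning path at the last time, before its end, at which the fractional part of the altitude is in $J$.

Finally, $A_n(t)=p^{n-m}q^m\Delta U\Delta^{-1}$, where $m=n\theta+O(1)$ and $U$ is a product of matrices $\widehat B$. Both $U$ and $U^{-1}$ have entries in $\Z[1/D]$, which gives (iii).
\end{proof}

\section{The nature of the constants}
\label{sec:problem}

The article~\cite{BW15} ends by asking what kind of constants appear in the asymptotics of lattice paths when the slope is irrational. The question is posed there for one barrier. Here is our result for two barriers.

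\begin{theorem}[Transcendence of the ruin probability]\label{thm:main}
Let $\theta\in(0,1)$ be irrational, and let $L\ge1$ and $y\in[0,L)$ be real. Let $p,q$ be positive algebraic numbers with $p+q\le1$. Then $h(y)$ is transcendental in each of the following cases:
\begin{itemize}
\item[(a)] $\theta$ has unbounded partial quotients;
\item[(b)] some prime of $\Q(p,q)$ which does not divide $D(\theta,L)$ occurs in the factorization of $p$ or of~$q$.
\end{itemize}
\end{theorem}

\begin{corollary}[Rational coins]\label{cor:rational}
Let $\theta$ be irrational, $L\ge1$, and $q=1-p$. For all rational $p\in(0,1)$ outside a finite set depending only on $\theta$ and $L$, the ruin probability is transcendental for every starting point. If $L$ is an integer, this holds for every rational $p\in(0,1)$, and in particular for the fair coin.
\end{corollary}

\begin{proof}
If (b) fails, then $p$ and $1-p$ are both units of $\Z[1/D]$. This has finitely many solutions by the theorem on the unit equation~\cite[Ch.~5]{BG}, and none when $D=1$.
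\end{proof}

The case $L=1$ is known. Only the low path is then alive, and
\[
h(y)=p\sum_{n\ge0}\bigl(\lfloor y+(n+1)\theta\rfloor-\lfloor y+n\theta\rfloor\bigr)\,p^n(q/p)^{\lfloor y+n\theta\rfloor}
\]
is a Hecke--Mahler series. The transcendence of such values goes back to B\"ohmer~\cite{Bohmer} for unbounded partial quotients, to Mahler~\cite{Mahler} for quadratic slopes, and to Loxton and van der Poorten~\cite{LvdP} for all slopes, always with intercept zero. Arbitrary intercepts were treated by Ferenczi and Mauduit~\cite{FM} in integer bases, and by Bugeaud and Laurent~\cite{BL} in general. The theorem of~\cite{BL} covers $L=1$ for all algebraic $p,q$. Luca, Ouaknine and Worrell~\cite{LOW1,LOW2} deal with other scalar series driven by a rotation. Products of $2\times2$ matrices along Sturmian and related words occur in the theory of continued fractions~\cite{ADQZ,Simon}, where transcendence comes from good quadratic approximations.

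We know of no earlier transcendence result for $L\ge2$. The difficulty is that the transfer matrices do not commute. Mahler's method in several variables~\cite{Nishioka,AF1} is designed for monomial substitutions. Here, one step of the continued fraction algorithm replaces a pair of matrices $(M,M')$ by a pair such as $(MM',M')$, and we do not know the Zariski closure of the resulting orbit. Our proof works on this unknown variety. It only needs to know that the scalar weights are free coordinates on it, and this is what the prime in (b) provides.

We use the logarithmic Weil height $\operatorname{ht}$ and Liouville's inequality~\cite[Ch.~1]{BG}: a nonzero element $\gamma$ of a number field $K\subset\C$ satisfies
\begin{equation}\label{eq:liouville}
\bigl|\log|\gamma|\bigr|\le[K:\Q]\operatorname{ht}(\gamma).
\end{equation}

\section{Slopes with unbounded partial quotients}
\label{sec:unbounded}

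As in B\"ohmer's argument, we compare the game with an eventually periodic one.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix a large integer $\nu$. Take a convergent $P/Q$ of $\theta$, with $P\ge1$, such that the next denominator $Q'$ is at least $\nu^3Q$. Put $\delta=Q\theta-P$.

Call $n$ a \emph{defect} if $\lfloor z+n\theta+\delta\rfloor\ne\lfloor z+n\theta\rfloor$ for $z=y$ or for $z=y-L$. If $n<n'$ are defects for the same $z$, then $(n'-n)\theta$ is at distance less than $|\delta|$ from $\Z$, so $n'-n\ge Q'$. Thus $[0,Q')$ contains at most two defects. Hence there is $N\in\{Q,\nu Q,\nu^2Q\}$ such that $[N,\nu N)$ contains none.

Play a second game with the same tosses, and with the altitudes
\[
S'_n=S_n-j(n)\delta,\qquad j(n)=\max\bigl(0,\lfloor(n-N)/Q\rfloor\bigr).
\]
Let $h'$ be its winning probability. From time $N$ on, this game has period $Q$. Therefore $h'=h_0+u(\mathrm{Id}-\Pi)^{-1}b$, where $h_0$ and $u$ describe the first $N$ steps, and $\Pi$ and $b$ describe one period. The matrix $\Pi$ has size at most $d+1$. Its spectral radius is less than $1$, because a long run of East steps ends the game. All the entries involved are polynomials in $p,q$ of degree at most $N$, with integer coefficients at most $2^N$. So $h'\in\Q(p,q)$ and $\operatorname{ht}(h')\le CN$, with $C$ independent of $\nu$ and $Q$.

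Let $n=n_0+jQ<\nu N$, with $N\le n_0<N+Q$. Since no defect occurs, for both values of $z$ we have
\[
\lfloor z+n\theta\rfloor=\lfloor z+n_0\theta\rfloor+jP=\lfloor z+n\theta-j\delta\rfloor .
\]
So the two games have the same alive and winning paths with fewer than $\nu N$ steps. By \eqref{eq:decay}, $|h(y)-h'|\le Ce^{-c\nu N}$.

We claim that $h'\ne h(y)$. If $\delta>0$, then $S'_n\le S_n$, so a win in the second game implies a win in the first. Now follow the low path of the first game until $S'_n<0$, and then go East until the first game is won. This event has positive probability, so $h'<h(y)$. If $\delta<0$, then $S'_n\ge S_n$. Follow the low path until $S'_n\ge L$, and then go North until the first game is lost. This gives $h'>h(y)$.

If $h(y)$ were algebraic, \eqref{eq:liouville} would give $|h(y)-h'|\ge e^{-CN}$. This is impossible for large~$\nu$.
\end{proof}

\section{Functional equations for slopes of bounded type}
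\label{sec:func}

In this section and the next, $\theta$ has bounded partial quotients. We use two classical consequences of this:
\begin{equation}\label{eq:bounded}
\begin{gathered}
\operatorname{dist}(n\theta,\Z)\ge c/n\quad\text{for }n\ge1,\\
\text{any $\lceil C/\ell\rceil$ consecutive points of an orbit meet any arc of length $\ell$.}
\end{gathered}
\end{equation}
We shall prove the following statement, in which lattice paths no longer appear.

\begin{theorem}[A criterion for non-commutative Hecke--Mahler series]\label{thm:criterion}
Let $\theta$ have bounded partial quotients, and let $K\subset\C$ be a number field. Let $A:\R/\Z\to\GL_d(K)$ and $v:\R/\Z\to K^d$ be step functions, let $u\in K^d$ be a row vector, and let $t_0\in\R$. With the notation \eqref{eq:F}, assume the following.
\begin{itemize}
\item[(H1)] $\|A_n(t)\|\le Ce^{-cn}$ for all $n$ and $t$.
\item[(H2)] There are $p,q\in K^\times$ and an absolute value $|\cdot|_w$ of $K$ such that $\lambda=|p|_w^{1-\theta}|q|_w^\theta\ne1$ and $\|A_n(t)^{\pm1}\|_w\le C\lambda^{\pm n}$ for all $n$ and $t$.
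\item[(H3)] There is $\varepsilon>0$ such that, whenever $0\le N<N'$ and $\{N\theta\},\{N'\theta\}<\varepsilon$,
\[
\bigl|uA_N(t_0)\bigl(F(t_0+N\theta)-F(t_0+N'\theta)\bigr)\bigr|\ge e^{-CN'}.
\]
\end{itemize}
Then $uF(t_0)$ is transcendental.
\end{theorem}

No relation is required between the contraction rate in (H1) and the heights of the matrices. This matters, since the contraction can be very weak in a wide strip. Hypothesis (H3) excludes telescoping series, for which $F$ is a step function. After translating the circle, we assume $t_0=0$.

We first group the factors into longer and longer blocks, and we record the blocks as a point of the affine variety $\Omega=\GL_d^r\times\Gm^2\times(\mathbb A^d)^r$.

\begin{lemma}[Renormalization]\label{lem:renorm}
There are an integer $r$, intervals $I_k=[0,1/H_k)$ with $H_k\to\infty$, partitions of $I_k$ into half-open intervals $I_{k,1},\dots,I_{k,r}$, and points
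\[
z_k=\bigl((M_{k,i})_i,\ (X_k,Y_k),\ (v_{k,i})_i\bigr)\in\Omega(K),
\]
with the following properties.
\begin{itemize}
\item[(i)] On $I_{k,i}$, the first return map $T_k$ of the rotation to $I_k$ is a translation, with a constant return time $n_{k,i}\asymp H_k$. For $t\in I_{k,i}$, the matrix $A_{k,i}=A_{n_{k,i}}(t)$ does not depend on $t$, and
\begin{equation}\label{eq:funceq}
F(t)=v_{k,i}+A_{k,i}F(T_kt),\qquad A_{k,i}=X_k^{e_{k,i}}Y_k^{e'_{k,i}}M_{k,i}.
\end{equation}
The exponents $e_{k,i},e'_{k,i}$ are bounded positive integers.
\item[(ii)] The vectors $v_{k,i}$ are bounded, and the coordinates of $z_k$ have height $O(H_k)$. The norms $\|M_{k,i}^{\pm1}\|_w$ are bounded, while $|X_k|_w$ tends to $0$ or to $\infty$.
\item[(iii)] For each large $m$, there is a finite set of automorphisms of $\Omega$ such that, for every $k$, one of them sends $z_k$ to $z_{k+m}$. Each of them induces an automorphism of the factor $\GL_d^r$, and acts on the factor $\Gm^2$ by a monomial map whose matrix $\Gamma\in\GL_2(\Z)$ has positive entries.
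\end{itemize}
\end{lemma}

\begin{proof}
Cut $[0,1)$ at $1-\theta$ and at the discontinuities of $A$ and $v$. The rotation becomes an exchange of intervals, to which we apply Rauzy induction~\cite{Rauzy}. We recall one step.

Let $a$ be the label of the rightmost interval, and $b$ the label of the interval whose image is rightmost. Then $a\ne b$, since there is no periodic point. Remove from $I_k$ the shorter of $I_{k,a}$ and $T_kI_{k,b}$, and take the first return map to what is left. If $I_{k,a}$ is the longer one, the orbit block of $b$ is replaced by the concatenation $ba$. If it is the shorter one, $I_{k,b}$ splits in two, and the right part gets the label $a$ and the block $ba$. If the lengths are equal, $b$ gets the block $ba$ and the label $a$ disappears. The other blocks are unchanged. Equality happens finitely often, so after dropping some initial levels the number $r$ of labels is constant.

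By \eqref{eq:bounded}, $n_{k,i}\asymp H_k$. Each step adds one of the $n_{k,i}$ to the sum $\sum_in_{k,i}$, so it multiplies this sum by a factor between $1+c$ and $2$. Hence
\begin{equation}\label{eq:growth}
C^{-1}(1+c)^m\le H_{k+m}/H_k\le C\,2^m .
\end{equation}
For $t\in I_{k,i}$, put $v_{k,i}=\sum_{n<n_{k,i}}A_n(t)v(t+n\theta)$. This vector does not depend on $t$, it is bounded by (H1), and it gives the first equation in \eqref{eq:funceq}.

Let $P_j/Q_j$ be the convergents of $\theta$, and $\delta_j=Q_j\theta-P_j$. Fix a small $\eta>0$, drop a few more levels, and let $j=j(k)$ be the largest index with $Q_j\le\eta H_k$. Put
\[
X_k=p^{Q_j-P_j}q^{P_j},\qquad Y_k=p^{Q_{j+1}-P_{j+1}}q^{P_{j+1}}.
\]
On $I_{k,i}$, the map $T_k$ is the translation by $\delta=n\theta-n^*$, where $n=n_{k,i}$, $n^*\in\Z$ and $|\delta|<1/H_k$. Write $(n,n^*)=e(Q_j,P_j)+e'(Q_{j+1},P_{j+1})$ with integers $e,e'$. From $Q_{j+1}|\delta_j|+Q_j|\delta_{j+1}|=1$ we get
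\[
e=n|\delta_{j+1}|\pm Q_{j+1}\delta,\qquad e'=n|\delta_j|\mp Q_j\delta .
\]
In both formulas the first term is of order $1/\eta$ and the second is $O(\eta)$. So $e$ and $e'$ are positive and bounded. We have $X_k^eY_k^{e'}=p^{n-n^*}q^{n^*}$, and we define $M_{k,i}$ by \eqref{eq:funceq}. This proves (i).

Since $|p^{n-n^*}q^{n^*}|_w\asymp\lambda^n$ and $|X_k|_w\asymp\lambda^{Q_j}$, the statements about $w$ follow from (H2). The data are sums of $O(H_k)$ products of $O(H_k)$ factors from a fixed finite set of scalars, matrices and vectors. Estimating them at each place gives the height bound. This proves (ii).

The pairs $(n,n^*)$ add up when blocks are concatenated. So one step of the induction replaces either $(M_a,v_a)$ or $(M_b,v_b)$ by
\[
\bigl(M_bM_a,\ v_b+X^{e_b}Y^{e'_b}M_bv_a\bigr).
\]
It also transforms $(X,Y)$ by the monomial map given by a product of $j(k+1)-j(k)$ matrices $\bigl(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\bigr)$, where $*$ is a partial quotient. These maps are automorphisms of $\Omega$, and by \eqref{eq:growth} only finitely many of them occur. Again by \eqref{eq:growth}, if $m$ is large then $j(k+m)-j(k)\ge2$ for all $k$. A product of at least two such matrices is positive, which proves (iii).
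\end{proof}

The sequence of automorphisms need not be periodic. However, a single one suffices for our purpose. We obtain it by a density argument of the kind used for the dynamical Mordell--Lang problem~\cite{BGT,Petsche}.

\begin{lemma}[An invariant variety]\label{lem:variety}
There are an irreducible closed subvariety $V$ of $\Omega$ over $\Qb$, an automorphism $\sigma$ as in Lemma~\ref{lem:renorm}(iii) with $\sigma(V)=V$, and an infinite subsequence of $(z_k)$ lying in $V$, such that each nonzero regular function on $V$ vanishes at only finitely many terms of the subsequence.
\end{lemma}

\begin{proof}
Choose an irreducible $V$ of minimal dimension such that $\cS=\{k:z_k\in V\}$ has positive upper density. For every proper closed subset $W\subset V$, the set $\{k:z_k\in W\}$ then has density zero. The ring $\Qb[V]$ is countable, so a diagonal argument gives the subsequence.

Arbitrarily many translates of $\cS$ cannot have pairwise intersections of density zero. So $\cS\cap(\cS-m)$ has positive upper density for arbitrarily large $m$. Fix a large such $m$. On a subset of positive upper density, the automorphism $\sigma$ sending $z_k$ to $z_{k+m}$ is the same. For these $k$ we have $z_k\in V\cap\sigma^{-1}(V)$. Hence $V\subset\sigma^{-1}(V)$, with equality since the dimensions agree.
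\end{proof}

From now on, $k$ runs through this subsequence, and we are free to thin it further. We write $M_i,X,Y,v_i$ for the coordinate functions on $V$. Let $\cK=\Qb(V)$. Let $R$ be the $\Qb$-algebra generated by the entries of the $M_i^{\pm1}$, and $\cM$ its field of fractions. Then $\sigma$ acts on $\cK$, preserves $R$ and $\cM$, and acts on $X,Y$ through~$\Gamma$.

The matrix $\Gamma$ has one eigenvalue larger than $1$, and one of modulus less than $1$. Therefore
\begin{equation}\label{eq:hyperbolic}
\text{a finite $\Gamma$-stable subset of $\Z^2$ is contained in $\{0\}$,}
\end{equation}
and the same holds for the transpose of $\Gamma$. Let $\sigma$ act also on the ring of Laurent polynomials in two indeterminates over $\cM$, using $\Gamma$ on the exponents. Then
\begin{equation}\label{eq:noprime}
\text{no prime ideal of height one of this ring is periodic under $\sigma$.}
\end{equation}
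Indeed, such an ideal has a generator which is unique up to a monomial factor. The differences of the exponents of this generator would have finite orbits under $\Gamma$. By \eqref{eq:hyperbolic} the generator would be a monomial, hence a unit.

The next lemma is the only place where the absolute value $w$ is needed.

\begin{lemma}[The weights are free variables]\label{lem:free}
The functions $X$ and $Y$ are algebraically independent over $\cM$.
\end{lemma}

\begin{proof}
If $\cM(X,Y)$ had transcendence degree one over $\cM$, the ideal of relations between $X$ and $Y$ would contradict \eqref{eq:noprime}.

Suppose that $\cM(X,Y)$ is finite over $\cM$. The integral closure $\widetilde R$ of $R$ in this field is a normal Noetherian domain, on which $\sigma$ acts. As $\mathfrak p$ runs through its primes of height one, the vectors $(\operatorname{ord}_{\mathfrak p}X,\operatorname{ord}_{\mathfrak p}Y)$ form a finite set. Since $\sigma$ permutes these primes, \eqref{eq:hyperbolic} shows that all these vectors are zero. So $X$ and $X^{-1}$ lie in $\widetilde R$, and they satisfy monic equations with coefficients in $R$.

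Extend $w$ to $\Qb$ and evaluate these equations at $z_k$. Their coefficients are $w$-bounded, by Lemma~\ref{lem:renorm}(ii). So $|X_k|_w$ and $|X_k|_w^{-1}$ are both bounded, which contradicts the same lemma.
\end{proof}

We can therefore consider formal series in $X$ and $Y$. Put $\cK_0=\cM(X,Y)$ and $\cF=\cM((X))((Y))$. The following lemma replaces the classical fact that algebraic Mahler functions are rational~\cite{Nishioka}.

\begin{lemma}[No hidden algebraic functions]\label{lem:domain}
The ring $\cF\otimes_{\cK_0}\cK$ is a domain.
\end{lemma}

\begin{proof}
Let $\cL$ be the algebraic closure of $\cK_0$ in $\cK$. It is finite over $\cK_0$ and stable under $\sigma$. The primes of height one of $\cM[X^{\pm1},Y^{\pm1}]$ which ramify in $\cL$ form a finite $\sigma$-stable set. By \eqref{eq:noprime}, this set is empty.

We now use two standard facts~\cite[Exp.~X and XIII]{SGA1}. A finite normal cover of a smooth variety which is unramified in codimension one is \'etale (purity of the branch locus). Over an algebraically closed field of characteristic zero, every connected finite \'etale cover of $\Gm^2$ is dominated by an $n$th power map. It follows that $\cL$ embeds over $\cK_0$ in $\cM'(X^{1/n},Y^{1/n})$, for some $n$ and some finite extension $\cM'$ of $\cM$.

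This field has degree $n^2[\cM':\cM]$ over $\cK_0$, and its compositum with $\cF$ has the same degree over $\cF$. So $\cF\otimes_{\cK_0}\cL$ is a field. Since $\cL$ is algebraically closed in $\cK$ and the characteristic is zero, the extension $\cK/\cL$ is regular. Hence $(\cF\otimes_{\cK_0}\cL)\otimes_{\cL}\cK$ is a domain.
\end{proof}

\section{Transcendence}
\label{sec:trans}

We now prove Theorem~\ref{thm:criterion}. Suppose that $\xi=uF(0)$ is algebraic, and enlarge $K$ to contain it. We first lift this numerical relation to identities between formal series. We then show that these identities force two different tails of $F$ to be too close to each other.

By thinning the sequence, we may assume the following. The exponents $e_i,e'_i$ in \eqref{eq:funceq} do not depend on $k$. For each $n$, the label of the interval containing $T_k^n(0)$ is eventually constant; we call it $s_n$. After multiplication by $H_k$, the endpoints of the $I_{k,i}$ converge, and so does each point $T_k^n(0)$.

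\begin{lemma}[The limit word]\label{lem:word}
There is $m_0$ such that every factor of $s_{m_0}s_{m_0+1}\cdots$ occurs infinitely often in this word.
\end{lemma}

\begin{proof}
For $n\ne n'$, \eqref{eq:bounded} gives $H_k|T_k^n(0)-T_k^{n'}(0)|\ge c/|n-n'|$. So the limits of the points $H_kT_k^n(0)$ are pairwise distinct. Choose $m_0$ such that, for $n\ge m_0$, this limit is not the limit of an endpoint.

Consider a factor $s_n\cdots s_{n+N-1}$ with $n\ge m_0$. There is $\delta>0$ such that, for large $k$, every point within $\delta/H_k$ of $T_k^n(0)$ has an itinerary starting with this factor. By \eqref{eq:bounded}, the orbit of $0$ comes back to this neighbourhood after $O(1/\delta)$ iterations of $T_k$. This bound does not depend on $k$, so the factor occurs again later in the limit word.
\end{proof}

Put $A_i=X^{e_i}Y^{e'_i}M_i$, so that $A_i(z_k)=A_{k,i}$. Define the row vectors
\[
\pi_n=uA_{s_0}\cdots A_{s_{n-1}},\qquad f_i=\sum_{n:\,s_n=i}\pi_n\ \in R[[X,Y]]^d\qquad(1\le i\le r).
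\]
Choose a transcendence basis $Z$ of $\cK/\cK_0$ among the coordinates of the $v_i$. By Lemma~\ref{lem:free}, the subring $\cG=R[Z][X,Y]$ of $\Qb[V]$ is graded by the total degree in $X$ and $Y$.

Call a nonzero element $\beta\in\cG$ \emph{small} if it is homogeneous of positive degree and $|\beta(z_k)|\le e^{-cH_k}$ for some $c>0$ and all large $k$. By (H1), the nonzero entries of the $A_i$ are small. By the height bound, each element of $\Qb[V]$ is $O(e^{CH_k})$ at $z_k$. So any nonzero homogeneous element becomes small after multiplication by a high power of a small one.

In what follows, $T$ is fixed while $k\to\infty$. Constants implied by $O(\cdot)$ may depend on $T$, but $c$ and $C$ do not. The next lemma plays the role of the vanishing theorems of Mahler's method (compare~\cite{CZ}). Its proof is the usual construction of an auxiliary polynomial by a dimension count.

\begin{lemma}[Zero lemma]\label{lem:zero}
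Let $\cB=\bigoplus_n\cB_n$ be the $K$-algebra generated by a nonempty finite set of small elements, whose values at the $z_k$ lie in $K$. Let $\Psi=\sum_n\Psi_n$ be a formal series with $\Psi_n\in\cB_n$. Suppose that for every $T$ its truncation satisfies
\[
\Psi_{<T}(z_k)=O\bigl(e^{(C-cT)H_k}\bigr).
\]
Then $\Psi=0$.
\end{lemma}

\begin{proof}
Each element of $\cB_{\ge T}$ is $O(e^{-cTH_k})$ at $z_k$. Let $\rho\ge1$ be the Krull dimension of the domain $\cB$. Then $\dim\cB_n=O(n^{\rho-1})$ and $\dim\cB_{<T}\ge cT^\rho$.

Suppose that $\Psi\ne0$, and let $n_0$ be its order. The linear map $G\mapsto(G\Psi)_{<T}$ from $\cB_{<T-n_0}$ to $\cB_{<T}$ is injective, as one sees from the lowest terms. So its image has codimension at most $CT^{\rho-1}$. Fix $\eta\in(0,1)$. For large $T$, the image must contain a nonzero element $U=(G\Psi)_{<T}$ of $\cB_{<\eta T}$. Since $U-G\Psi_{<T}\in\cB_{\ge T}$ and $G(z_k)$ is bounded, we get
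\[
U(z_k)=O\bigl(e^{(C-cT)H_k}\bigr).
\]

By Lemma~\ref{lem:variety}, $U(z_k)\neq0$ for large $k$. Moreover, $U$ is a polynomial over $K$ of degree less than $\eta T$ in the generators, whose values have height at most $CH_k$. So $\operatorname{ht}(U(z_k))\le C\eta TH_k+O(1)$, and \eqref{eq:liouville} gives
\[
\log|U(z_k)|\ge-C\eta TH_k-O(1),
\]
with $C$ independent of $\eta$ and $T$. The two bounds are incompatible if we take $\eta$ small, then $T$ large, and then $k\to\infty$.
\end{proof}

We deduce an analogue of the lifting theorems for Mahler functions~\cite{AF1,AF2}.

\begin{proposition}[Lifting]\label{prop:lift}
There are finitely many functions $\omega_l\in\cK$, polynomials $g_0^{(l)}\in R[X,Y]$, and columns $g_i^{(l)}\in R[X,Y]^d$, such that
\begin{equation}\label{eq:lift}
v_i=\sum_l\omega_l\,g_i^{(l)}\quad(1\le i\le r),\qquad
\sum_{n\ge0}\pi_n\,g^{(l)}_{s_n}=g_0^{(l)}\quad\text{in }R[[X,Y]]\text{ for each }l.
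\end{equation}
\end{proposition}

\begin{proof}
Let $G=(G_1,\dots,G_r)$ be rows of indeterminates, and put $\Lambda(G)=\sum_iG_iv_i-\xi$. Substituting the series $f_i$ gives an element $\Lambda(f)$ of $\cF\otimes_{\cK_0}\cK$. We claim that $\Lambda(f)=0$.

The field $\cK$ is finite over $\cK_0(Z)$, which is the field of fractions of $\cG$. Take the norm of $\Lambda(G)$ for this extension. Every element of $\cK$ is the quotient of an element of $\Qb[V]$ by an element of $\cG$. So, multiplying the norm by a nonzero element of $\cG$, we get a polynomial
\[
\Theta(G)\in\cG[G],\qquad \Theta=\Lambda\,\Theta_1\quad\text{with }\Theta_1\in\Qb[V][G].
\]
After multiplying by a power of a small element, the nonzero homogeneous components of the coefficients of $\Theta$ are all small. Let $\cB$ be generated over $K$ by these components and by the nonzero entries of the $A_i$. Here we enlarge $K$ once more, so that these finitely many functions are defined over it. Then $\Psi=\Theta(f)$ is a formal series with terms in $\cB$.

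Let $f^{[T]}$ be obtained from $f$ by keeping only the terms $\pi_n$ with $n<T$. For large $k$, the itinerary of $0$ under $T_k$ starts with $s_0\cdots s_{T-1}$. Iterating \eqref{eq:funceq} and using $\xi=uF(0)$, we get
\[
\Lambda(f^{[T]})(z_k)=-\pi_T(z_k)\,F\bigl(T_k^T(0)\bigr)=O(e^{-cTH_k}).
\]
Since $f^{[T]}(z_k)$ is bounded, $\Theta_1(f^{[T]})(z_k)=O(e^{CH_k})$. Also $\Psi_{<T}-\Theta(f^{[T]})\in\cB_{\ge T}$, because $\pi_n$ has degree at least $n$. So Lemma~\ref{lem:zero} applies, and $\Theta(f)=0$.

Thus $\Lambda(f)$ has norm zero in the finite-dimensional $\cF(Z)$-algebra $\cF(Z)\otimes_{\cK_0(Z)}\cK$. This algebra is a localization of the domain of Lemma~\ref{lem:domain}, so it is a field. The claim follows.

Let $(\omega_l)$ be a basis of the $\cK_0$-span of $1$ and of the coordinates of the $v_i$. Write $v_i=\sum_l\omega_lg_i^{(l)}$ and $\xi=\sum_l\omega_lg_0^{(l)}$. After rescaling the $\omega_l$, all the coefficients are in $R[X,Y]$. The coefficient of $\omega_l$ in the equation $\Lambda(f)=0$ is the required identity.
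\end{proof}

These identities are very rigid. The next lemma shows that they survive when a suitable piece of the word is cut out.

\begin{lemma}[Splicing]\label{lem:splice}
Put $\Phi^{(l)}_m=\sum_{j\ge0}A_{s_m}\cdots A_{s_{m+j-1}}\,g^{(l)}_{s_{m+j}}\in R[[X,Y]]^d$. There are $n<n'$ such that $\pi_n\Phi_n^{(l)}=\pi_n\Phi_{n'}^{(l)}$ for all $l$.
\end{lemma}

\begin{proof}
Let $\kappa$ bound the degrees of all the polynomials $g_i^{(l)}$, $0\le i\le r$. We omit the index $l$. The vector $\pi_m$ is a monomial in $X,Y$ times $\mu_m=uM_{s_0}\cdots M_{s_{m-1}}\in R^d$. By \eqref{eq:lift},
\[
\pi_m\Phi_m=g_0-\sum_{j<m}\pi_jg_{s_j}.
\]
Dividing by that monomial, we see that $\mu_m\Phi_m$ is a polynomial of degree at most $\kappa$, for every~$m$. Note also that the terms of $\Phi_m$ of degree less than $N$ depend only on $s_m\cdots s_{m+N-1}$.

For a factor $\mathbf x$ of $s_{m_0}s_{m_0+1}\cdots$, let $W(\mathbf x)$ be the $\cM$-span of the vectors $\mu_m$, where $m\ge m_0$ runs through the starting positions of $\mathbf x$. Among the factors of length greater than $\kappa$, choose $\mathbf x$ with $\dim W(\mathbf x)$ minimal. By Lemma~\ref{lem:word}, it starts at two positions $n'>n\ge m_0$.

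Let $N\ge|\mathbf x|$ and $\mathbf x'=s_{n'}\cdots s_{n'+N-1}$. This word starts with $\mathbf x$, so $W(\mathbf x')\subset W(\mathbf x)$. By minimality, the two spaces are equal. Hence $\mu_n$ is an $\cM$-linear combination of vectors $\mu_m$ such that $\mathbf x'$ starts at $m$. For such $m$, the series $\mu_m\Phi_{n'}$ and $\mu_m\Phi_m$ agree in degrees less than $N$. So $\mu_n\Phi_{n'}$ has no term of degree strictly between $\kappa$ and $N$.

Since $N$ is arbitrary, $\mu_n\Phi_{n'}$ is a polynomial of degree at most $\kappa$. So is $\mu_n\Phi_n$. These two polynomials agree up to degree $\kappa$, because $\mathbf x$ starts at both $n$ and $n'$. They are therefore equal.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:criterion}]
For large $k$, the functions $\omega_l$ are defined at $z_k$, and $\|A_{k,i}\|\le e^{-cH_k}\le1/2$. So the series in Lemma~\ref{lem:splice} converge absolutely at $z_k$. We evaluate them there, multiply by $\omega_l(z_k)$, and sum over $l$. This gives
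\[
\pi_n(z_k)\,(F_{k,n}-F_{k,n'})=0,\qquad\text{where }
F_{k,m}=\sum_{j\ge0}A_{k,s_m}\cdots A_{k,s_{m+j-1}}\,v_{k,s_{m+j}}.
\]

Fix $T$. For large $k$, the itinerary of $0$ under $T_k$ agrees with the limit word in its first $n'+T$ letters. Thus $F_{k,m}=F(T_k^m(0))+O(e^{-cTH_k})$ for $m=n$ and $m=n'$. Let $N<N'$ be the times of the $n$th and $n'$th returns of $0$ to $I_k$ under the rotation. Then $\pi_n(z_k)=uA_N(0)$, and we obtain
\[
uA_N(0)\bigl(F(N\theta)-F(N'\theta)\bigr)=O(e^{-cTH_k}).
\]
But $\{N\theta\},\{N'\theta\}<1/H_k$ and $N'\le Cn'H_k$, where $n'$ does not depend on $T$. For large $T$, this contradicts (H3).
\end{proof}

\section{Back to the strip: Wald's test and other games}
\label{sec:wald}

For lattice paths, hypothesis (H3) comes from the fact that a richer gambler does strictly better.

\begin{lemma}[Quantitative monotonicity]\label{lem:monotone}
Let $\theta$ have bounded partial quotients. If $0\le y<y'<L$, then $h(y')-h(y)\ge e^{-C/(y'-y)}$.
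\end{lemma}

\begin{proof}
Play from $y$ and from $y'$ with the same tosses. A win from $y$ implies a win from $y'$. Now follow the low path from $y'$ until its altitude is less than $y'-y$. By \eqref{eq:bounded}, this takes at most $C/(y'-y)$ steps. At that time the game from $y$ is lost. At most $\lceil L/\theta\rceil$ further East steps win the game from $y'$. Each of these steps has probability at least $\min(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By case (a), we may assume that $\theta$ has bounded partial quotients. Take $A$ and $v$ from Proposition~\ref{prop:transfer}. Choose $n_0$ with $t_0=\{y+n_0\theta\}\in J$. Then $h(y)=h_0+uF(t_0)$. Here $h_0\in K$ is the weight of the winning paths with at most $n_0$ steps, and $u_i$ is the weight of the alive $n_0$-step paths ending at altitude $t_0+i$.

Hypothesis (H1) is part of Proposition~\ref{prop:transfer}(ii). Let $w$ be the prime given in (b). The integers $\operatorname{ord}_wp$ and $\operatorname{ord}_wq$ are not both zero, and $\theta$ is irrational, so $\lambda\ne1$. With Proposition~\ref{prop:transfer}(iii), this gives (H2).

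For (H3), take $\varepsilon=1-t_0$. The points $t=t_0+\{N\theta\}$ and $t'=t_0+\{N'\theta\}$ are then in $J$, and $|t-t'|\ge c/N'$. By Lemma~\ref{lem:monotone}, all the coordinates of $F(t)-F(t')$ have the same sign, and their moduli are at least $e^{-CN'}$. The row $uA_N(t_0)$ is nonnegative. Thanks to the low path, the sum of its coordinates is at least $\min(p,q)^{n_0+N}$. This gives (H3), and Theorem~\ref{thm:criterion} applies.
\end{proof}

Irrational slopes arise naturally in Wald's sequential test~\cite{Wald}. Suppose that we must decide whether a coin has bias $1/2$ or $2/3$. The likelihood ratio starts at $1$. It is multiplied by $4/3$ after each head, and by $2/3$ after each tail. We stop when it leaves the interval $(2^{-a},2^{b})$, and we decide according to the side through which it left.

\begin{corollary}[Wald's test]
For all positive integers $a$ and $b$, both error probabilities of this test are transcendental.
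\end{corollary}

\begin{proof}
Taking logarithms in base $2$ gives our game with $\theta=\log_2(4/3)$, $y=a$ and $L=a+b$. After the first toss the ratio is never a power of $2$, so the convention at the barriers is irrelevant. The error probabilities are $h(a)$ for $p=1/2$, and $1-h(a)$ for $p=2/3$. Corollary~\ref{cor:rational} applies.
\end{proof}

Note that we did not need to know whether $\log_23$ has bounded partial quotients.

Here is an example with a quadratic slope. A gambler tosses a fair coin, and wins $\sqrt2$ or loses~$1$. If the goal is a positive integer multiple of $1+\sqrt2$, the ruin probability is transcendental for every initial fortune. More generally, let $w_n$ be the number of winning paths with $n$ steps, for any irrational $\theta$ and any integer $L\ge1$. Taking $p=q=z$ in Theorem~\ref{thm:main}, we see that $\sum_nw_nz^n$ is transcendental at every rational point $z\in(0,1/2]$.

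For other widths, $D$ is given by a finite computation. Suppose for instance that $0<\{L\}\le\min(\theta,1-\theta)$. The rotation then never stays outside $J$ for two consecutive times. So $\widehat B(t)$ is either triangular with unit diagonal, or tridiagonal with entries $1,2,1$, and $D=\lfloor L\rfloor+1$. In particular, the fair coin is covered for these widths whenever $\lfloor L\rfloor$ is even.

\section{Conclusion}
\label{sec:conclusion}

For a strip of integer width and a rational coin, we have obtained a complete dichotomy: the ruin probability is rational if the slope is rational, and transcendental otherwise. For any other width $L>1$, the same holds for all but finitely many coins. The proof rests on Theorem~\ref{thm:criterion}, which is not specific to lattice paths.

Several questions are left open.
\begin{itemize}
\item We have not settled the case of a single barrier, which is the original question of~\cite{BW15}. The probability of staying below one line forever is a limit of our constants, but the transfer matrices become infinite. The algebra of Lemma~\ref{lem:zero} is then no longer finitely generated.
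\item Can the condition on the prime in Theorem~\ref{thm:main}(b) be removed? For slopes of bounded type, we do not cover the fair coin when $D$ is even. Nor do we cover the case where $p$ and $q$ are algebraic units, as in the fair game with stakes in the golden ratio. It would suffice to prove Lemma~\ref{lem:free} in these cases.
\item What is the nature of the exponential growth rate of the number of alive paths? For a rational slope it is algebraic. Our method says nothing about it for an irrational slope.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AF1}
Boris Adamczewski and Colin Faverjon.
\newblock Mahler's method in several variables and finite automata.
\newblock arXiv:2012.08283.

\bibitem{AF2}
Boris Adamczewski and Colin Faverjon.
\newblock A new proof of Nishioka's theorem in Mahler's method.
\newblock arXiv:2210.14528.

\bibitem{ADQZ}
J.-P. Allouche, J.~L. Davison, M.~Queff\'elec, and L.~Q. Zamboni.
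\newblock Transcendence of Sturmian or morphic continued fractions.
\newblock {\em J. Number Theory}, 91:39--66, 2001.

\bibitem{BaFl02}
Cyril Banderier and Philippe Flajolet.
\newblock Basic analytic combinatorics of directed lattice paths.
\newblock {\em Theoret. Comput. Sci.}, 281:37--80, 2002.

\bibitem{BW15}
Cyril Banderier and Michael Wallner.
\newblock Lattice paths of slope $2/5$.
\newblock In {\em Proceedings of ANALCO 2015}, pages 105--113. arXiv:1605.02967.

\bibitem{BW19}
Cyril Banderier and Michael Wallner.
\newblock The kernel method for lattice paths below a line of rational slope.
\newblock In {\em Lattice Path Combinatorics and Applications}. Springer, 2019. arXiv:1606.08412.

\bibitem{BGT}
Jason~P. Bell, Dragos Ghioca, and Thomas~J. Tucker.
\newblock The dynamical Mordell--Lang problem for Noetherian spaces.
\newblock {\em Funct. Approx. Comment. Math.}, 53:313--328, 2015. arXiv:1401.6659.

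\bibitem{Bohmer}
P.~E. B\"ohmer.
\newblock \"Uber die Transzendenz gewisser dyadischer Br\"uche.
\newblock {\em Math. Ann.}, 96:367--377, 1927.

\bibitem{BG}
Enrico Bombieri and Walter Gubler.
\newblock {\em Heights in Diophantine Geometry}.
\newblock Cambridge University Press, 2006.

\bibitem{BL}
Yann Bugeaud and Michel Laurent.
\newblock Transcendence and continued fraction expansion of values of Hecke--Mahler series.
\newblock {\em Acta Arith.}, 209:59--90, 2023. arXiv:2203.12901.

\bibitem{CZ}
Pietro Corvaja and Umberto Zannier.
\newblock $S$-unit points on analytic hypersurfaces.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 38:76--92, 2005.

\bibitem{Feller}
William Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications}, volume~I.
\newblock Wiley, third edition, 1968.

\bibitem{FM}
S\'ebastien Ferenczi and Christian Mauduit.
\newblock Transcendence of numbers with a low complexity expansion.
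\newblock {\em J. Number Theory}, 67:146--161, 1997.

\bibitem{GV}
Ira Gessel and G\'erard Viennot.
\newblock Binomial determinants, paths, and hook length formulae.
\newblock {\em Adv. Math.}, 58:300--321, 1985.

\bibitem{SGA1}
Alexander Grothendieck.
\newblock {\em Rev\^etements \'etales et groupe fondamental (SGA~1)}.
\newblock Lecture Notes in Mathematics 224. Springer, 1971.

\bibitem{LvdP}
J.~H. Loxton and A.~J. van~der Poorten.
\newblock Arithmetic properties of certain functions in several variables~III.
\newblock {\em Bull. Austral. Math. Soc.}, 16:15--47, 1977.

\bibitem{LOW1}
Florian Luca, Jo\"el Ouaknine, and James Worrell.
\newblock On the transcendence of a series related to Sturmian words.
\newblock arXiv:2204.08268.

\bibitem{LOW2}
Florian Luca, Jo\"el Ouaknine, and James Worrell.
\newblock Transcendence of Hecke--Mahler series.
\newblock arXiv:2412.07908.

\bibitem{Mahler}
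Kurt Mahler.
\newblock Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen.
\newblock {\em Math. Ann.}, 101:342--366, 1929.

\bibitem{Nishioka}
Kumiko Nishioka.
\newblock {\em Mahler Functions and Transcendence}.
\newblock Lecture Notes in Mathematics 1631. Springer, 1996.

\bibitem{Petsche}
Clayton Petsche.
\newblock On the distribution of orbits in affine varieties.
\newblock arXiv:1401.3425.

\bibitem{Rauzy}
G\'erard Rauzy.
\newblock \'Echanges d'intervalles et transformations induites.
\newblock {\em Acta Arith.}, 34:315--328, 1979.

\bibitem{Simon}
Christopher-Lloyd Simon.
\newblock Transcendence of simple geodesics on finite modular covers.
\newblock arXiv:2606.08842.

\bibitem{Wald}
Abraham Wald.
\newblock {\em Sequential Analysis}.
\newblock Wiley, 1947.

\end{thebibliography}
\end{document}
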